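# FINITE LOTKA-VOLTERRA MARKETS THROUGH THE ZIPF THRESHOLD: THE PARETO EXPONENT, THE LÉVY LAW OF RETURNS AND ITS TRUNCATION

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

**We study the stationary continuous-time Lotka-Volterra market of N traders, uniformly over redistribution rates J from order 1/ln N up to any J < 1. This covers the Lévy range 1 < α < 2 and the Zipf window, where the Pareto exponent α crosses 1 and mean-field theory fails. We prove that:**

**● one explicit equation gives the finite-N exponent. It equals 1 at 1/J = ln N + 2 ln ln N − ln 2 − 2C_E + o(1), where C_E is Euler's constant;**

**● the Pareto law holds all the way up to the richest trader;**

**● the detrended index converges to the stochastic exponential of a stable process with the same index. In the Zipf window this takes a time of order ln² N, and the cumulants of the log-returns are proportional to n! ζ(n).**

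Solomon [1] argued that auto-catalytic traders coupled through their total wealth produce a Pareto law, and that the Pareto law produces truncated Lévy returns. Both steps are sensitive to the size of the market. We first recall three difficulties which this causes, and then prove a theorem which resolves them together.

## 1 Puzzles of the Finite Market

*1.1 The Pareto Exponent Depends on the Number of Traders*

For infinitely many traders, relative wealth has an inverse gamma law with exponent 1 + J, where J is the redistribution rate in units of half the variance [1,3]. This exponent never falls below 1.

For a related model with a wealth floor, Solomon [1] and Malcai, Biham and Solomon [4] obtained finite-N exponents on both sides of 1. They assumed a power law and cut it off at the total wealth. For a discrete model with 1 < α < 2, Velasco, López and Pazó [5] obtained a correction of order $N^{1-\alpha}$ to the growth rate. They treated the components as independent. Neither assumption was derived from the dynamics.

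*1.2 The Law of the Returns*

The equality of the Lévy index and the Pareto exponent, and the later crossover to Gaussian returns, were supported by random walk arguments and simulations [1,2,6]. Gabaix [7] computed the aggregate volatility for independent Pareto or Zipf sizes.

In the Lotka-Volterra market, however, a large fortune decays while it is being redistributed. One has to find what lasting trace it leaves in the index.

*1.3 The Zipf Threshold*

Exponents close to 1 are common in firm and city sizes. They correspond to J of order 1/ln N, where the finite-size correction is as large as J itself. This crossover scale appears in [4] and in the recent work of Bernard, Bouchaud and Le Doussal [8].

The regime α ≤ 1 is left open in [5], where simulations of the discrete model suggest a diffusion constant of order $1/\ln^2N$. We know of no earlier derivation of the second-order exponent or of the law of the returns in this window.

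## 2 Solution of the Finite Market

*2.1 One Equation Governs Both Wealth and Returns*

In [1] one trader at a time is updated by $w_i\to\lambda w_i+aW-cWw_i$, where $W=\sum_i w_i$. Let λ have a small variance $\sigma^2$, and measure time in units of $2N/\sigma^2$ updates. We take as our model the usual continuous-time form [3]:

$$dw_i=\sqrt2\,w_i\,dB_i+\epsilon W\,dt+f(t)\,w_i\,dt,\qquad \epsilon=J/N,\quad J=2Na/\sigma^2. \tag{1}$$

The $B_i$ are independent Brownian motions and the equation is in the Itô sense. The rate $f$ is common to all traders, for instance a constant minus $cW$. It cancels from the shares $x_i=w_i/W$ and from the log-index

$$I(t)=\ln\frac{W(t)}{W(0)}-\int_0^t f,\qquad dI=\Big(J-\sum_i x_i^2\Big)dt+\sqrt2\sum_i x_i\,dB_i. \tag{2}$$

The shares form a Markov process with a unique stationary law [9]. In that state, the mean downward drift of $\ln x_i$ before subsidies is

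$$\alpha_N=1+J-E\sum_i x_i^2. \tag{3}$$

This is the ratio of drift to diffusion which [1] identifies with the Pareto exponent. By Eq. (2), $\alpha_N-1$ is also the growth rate of $I$.

It is convenient to choose the exponent first and then compute J. Write $L=\ln N$, and fix $\theta_0>0$ and $0<\eta<1$. For each N take $\gamma\in[-\theta_0/L,\,1-\eta]$, put $\alpha=1+\gamma$, and define

$$\frac1j=\int_0^Le^{-\gamma a}da,\qquad m=j\int_0^La\,e^{-\gamma a}da,\qquad T=\Gamma(\alpha)^2N^\gamma\Big(\frac mj\Big)^\alpha, \tag{4}$$

$$\boxed{\ \frac1J=\frac1\gamma\left[1-\frac{\Gamma(1-\gamma)}{\Gamma(1+\gamma)}\Big(\frac{j}{Nm}\Big)^\gamma\right].\ } \tag{5}$$

At γ = 0 all formulas are understood by continuity. Let G be a gamma variable of shape α and unit scale.

**Theorem.** *Let the market Eq. (1) be stationary, with J given by Eq. (5), and let N → ∞.*

**(A) Exponent.** *Uniformly in γ,* $\ \alpha_N=\alpha+o(1/T)$.

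**(B) Pareto law.** *The shares can be coupled with N independent copies $y_i$ of $1/G$ so that the decreasing rearrangements satisfy $x_{(n)}/(\epsilon y_{(n)})\to1$ in probability, for every sequence of ranks $1\le n\le N/2$. In particular, in probability,*

$$x_{(n)}\sim\epsilon\,\big[N/(n\,\Gamma(1+\alpha))\big]^{1/\alpha}\qquad(1\ll n\ll N).$$

**(C) Returns.** *Suppose α → β ∈ [1,2). The finite-dimensional distributions of $I(tT)-\gamma tT$ converge, with all their moments, to those of a centred Lévy process Y. This process has no Gaussian part and no negative jumps. Its jumps larger than x occur at rate*

$$(e^x-1)^{-\beta}. \tag{6}$$

Equivalently, $e^Y$ is the stochastic exponential of a totally skewed stable process of index β, with drift.

Write $\gamma^+=\max(\gamma,0)$. Any expression of the form $\gamma^{-1}[1-N^{-\gamma}e^{O(|\gamma|\ln L)}]$ is asymptotic to $1/j$. Hence

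$$J\sim j\asymp\frac1m\asymp\gamma^++\frac1L,\qquad cL^2N^{\gamma^+/2}\le T\le N^{\gamma+o(1)}. \tag{7}$$

Since J is continuous in γ, suitable $\theta_0$ and η cover **every** J with $\kappa_0/\ln N\le J\le J_0$, for any fixed $\kappa_0>0$ and $J_0<1$.

The rest of Section 2 proves the theorem. We work up to a time $T_1$ which is a fixed multiple of T. Constants $c,C$ depend only on $\theta_0$, η and $T_1/T$. Put

$$K=20/\eta,\qquad A=NL^{-K},\qquad \ell=100L,\qquad \omega=L^{1/100}.$$

"With high probability" (w.h.p.) means with probability $1-O(\omega^{-1/2})$, uniformly in γ and in the initial shares.

*2.2 A Cut-off Turns the Market into a Renewal Equation*

Let $V(t)=e^{I(t)-\gamma t}$, with $V=0$ at negative times. Put

$$X_i(s,t)=\sqrt2\,[B_i(t)-B_i(s)]-\alpha(t-s),\qquad\text{so that}\quad Ee^{uX_i(0,a)}=e^{u(u-\alpha)a}.$$

Solving Eq. (1) gives

$$x_i(t)V(t)=x_i(0)e^{X_i(0,t)}+\epsilon\int_0^tV(s)\,e^{X_i(s,t)}ds. \tag{8}$$

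Extend the noise to negative times, independently of the initial shares, and set $y_i(t)=\int_{-\infty}^te^{X_i(s,t)}ds$. Dufresne's identity [10] states that $\int_0^\infty e^{\sqrt2B(u)-\alpha u}du$ has the law of $1/G$. So $y_i(t)$ has the density

$$\pi(y)=y^{-1-\alpha}e^{-1/y}/\Gamma(\alpha).$$

The process $y_i$ solves $dy=\sqrt2\,y\,dB_i+(1-\gamma y)dt$. Let $z_i$ be the stationary process which solves the same equation but is reset to 0 on reaching A. Call each reset a *hit*, and let q be the rate of hits per trader. Hits are only a bookkeeping device and do not alter the market. Let $\mathcal F_s$ be the history of all these processes up to time s.

Define

$$\hat k(s,a)=\epsilon\sum_ie^{X_i(s,s+a)}\,1\{i\text{ has no hit in }(s,s+a]\},\qquad k(a)=E\hat k(s,a).$$

By stationarity, $\int_0^\infty k=J\,Ez$. Also, $e^{\gamma a}k(a)$ decreases from J, because $e^{X(0,a)+\gamma a}$ is a martingale.

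If there is no hit and $a\ge1$, then $e^{X(s,s+a)}\int_0^1e^{-X(s,s+t)}dt\le A$. Therefore, for $0\le p,u\le2$,

$$E\big[e^{uX(s,s+a)};\text{ no hit}\,\big|\,\mathcal F_s\big]\le CA^p\,e^{(u-p)(u-p-\alpha)a}. \tag{9}$$

For $a<1$ this bound is trivial. Taking $u=1$, $p=1/2$ gives $\int_\ell^\infty k=O(N^{-19})$. Finally set

$$\Delta=1-\int_0^\ell k,\quad k_0=\frac{k\,1_{[0,\ell]}}{1-\Delta},\quad m_0=\int a\,k_0(a)\,da,\quad b=\frac\Delta{m_0},\quad\delta=\frac{\epsilon A}{m_0}.$$

We shall see that b is the rate at which the cut-off drains the index, and that each hit gives back a factor $1+\delta/G$. Eq. (5) is the condition that these two effects balance.

**Lemma 1.** *One has $m_0\sim m$ and*

$$q\sim\frac{\alpha A^{-\alpha}}{\Gamma(\alpha)},\qquad Nq\,\delta^\alpha\sim\frac{\Gamma(1+\alpha)}T,\qquad b=Nq\,E\ln\Big(1+\frac\delta G\Big)+o\Big(\frac1T\Big). \tag{10}$$

*Proof.* The stationary density of z carries the constant flux q and vanishes at A. It therefore equals $q\,\pi(y)S(y)$, where

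$$S(y)=\Gamma(\alpha)\int_y^Au^\gamma e^{1/u}du.$$

For $y\ge1$ we have $S(y)=\Gamma(\alpha)(A^\alpha-y^\alpha)/\alpha+O(LA^\gamma)$. The part $u<1$ of S contributes $O(1)$ to $\int\pi S$. Moreover,

$$\int_0^Ay\,\pi\,dy=\frac{1-A^{-\gamma}/\Gamma(\alpha)}\gamma+O(A^{-\alpha}),\qquad\int_0^Ay^{1+\alpha}\pi\,dy=\frac{A+O(L)}{\Gamma(\alpha)}.$$

With $q_0=\alpha A^{-\alpha}/\Gamma(\alpha)$, normalization and integration give

$$q=q_0\,[1+O(L/A)],\qquad Ez=\frac{1-q_0A}\gamma+O(L^2/A). \tag{11}$$

As in Eq. (7), $Ez\sim1/j$, so $\Delta\to0$.

Next we show $\int_L^\ell(1+a/m)\,k\,da\to0$, arguing along subsequences. If $\gamma L\to\infty$, this follows from $k\le Je^{-\gamma a}$. If γL stays bounded, use Eq. (9) with $u=1$ and a small fixed p. The range $a\ge(1+3p)L$ contributes $o(1)$, and the remaining range contributes $O(p)$.

It follows that the nonnegative function $Je^{-\gamma a}-k(a)$ has integral $o(1)$ on $[0,L]$. It is dominated there by $Cm^{-1}e^{-ca/m}$, so its first moment is $o(m)$. Thus $m_0\sim m$, and the second relation in Eq. (10) follows from Eq. (4).

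Eqs. (5) and (11) now give

$$b=\frac{Nq_0\delta}\gamma\Big[1-\frac{\Gamma(1-\gamma)}\alpha\Big(\frac{jA}{Nm}\Big)^\gamma\Big]+O(L^2/A). \tag{12}$$

On the other hand, Mellin inversion of $\ln(1+x)$ gives

$$E\ln\Big(1+\frac\delta G\Big)=\frac1{2\pi i}\int_{\mathrm{Re}\,s=1/2}\frac{\pi}{s\sin\pi s}\,\frac{\Gamma(\alpha-s)}{\Gamma(\alpha)}\,\delta^s\,ds.$$

Move the contour to $\mathrm{Re}\,s=2-\eta/2$, across the poles at 1 and α. This yields

$$E\ln\Big(1+\frac\delta G\Big)=\frac\delta\gamma\Big[1-\frac{\Gamma(1-\gamma)}\alpha\,\delta^\gamma\Big]+O(\delta^{2-\eta/2}). \tag{13}$$

We have $jA/(Nm)=\delta(1+o(1))$, and $[(1+o(1))^\gamma-1]/\gamma=o(1)$ uniformly in γ. So Eq. (12) differs from $Nq$ times Eq. (13) by $o(Nq\delta^\alpha)+N^{-1+o(1)}=o(1/T)$. ∎

*2.3 Only the Hits Produce Lasting Fluctuations*

By Lemma 1, $cL^{-K-2}\le\delta\le CL^{-K}$. Split

$$\hat k-k=\chi+\chi_0,\qquad \chi(s,a)=\hat k(s,a)-E[\hat k(s,a)\,|\,\mathcal F_s].$$

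The traders' noises are conditionally independent. Eq. (9) with $u=2$, $p=2-\alpha$ therefore gives

$$E[\chi(s,a)^2\,|\,\mathcal F_s]\le C\epsilon^2NA^{2-\alpha}\le Cm_0^2\,\delta^{2-\alpha}/T\le Cm_0^2L^{-20}/T. \tag{14}$$

To bound $\chi_0$, let τ be the time of the next hit and put $g(z)=E_z[e^{X(0,\tau)};\tau\le\ell]$. Optional stopping gives $g\le C$. Over each cycle between hits, $\int e^{X(s,\tau)}ds=A$. Hence the stationary mean of g is at most $qA$.

For $a\le\ell$, each trader's term in $E[\hat k|\mathcal F_s]/\epsilon$ differs from $e^{-\gamma a}$ by at most $Cg(z_i(s))$. So $E\chi_0^2\le C\epsilon^2NqA$, and

$$E\int_0^{T_1}\!\!\int_0^\ell|\chi_0|\,da\,ds\le N^{-\eta/2+o(1)}. \tag{15}$$

For a hit h of trader i at time $t_h>0$, and for $s\ge0$, define

$$\xi_h=\delta\int_0^\ell e^{X_i(t_h,t_h+u)}du,$$

$$\psi(s)=\frac1{m_0}\int_0^\ell\chi(s,a)\,da-b,\qquad\psi^*(s)=\frac1{m_0}\int_0^\ell|\chi(s,a)|\,da+|b|.$$

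Let Λ be the signed measure on $(0,T_1]$ with an atom $\xi_h$ at each $t_h$ and with density ψ. Let M be the same measure with $\psi^*$ in place of ψ. The stochastic exponential of Λ is

$$\mathcal E(t)=e^{\int_0^t\psi}\prod_{0<t_h\le t}(1+\xi_h).$$

Since $P(\delta/G>x)\le C(\delta/x)^\alpha$, both $E\min(\xi_h,L)$ and $E\ln(1+\delta/G)$ are $O(\delta\ln L)$. Consequently $Nq\,E\min(\xi_h,L)$ and $E[\psi^*(s)|\mathcal F_s]$ are each at most μ/5, where

$$\mu=C_1\big(L^{(K+2)\gamma^+}\ln L\,/\,T+L^{-9}/\sqrt T\big)$$

and $C_1$ is a large constant. Note that $\mu T\ge1$. Eq. (7) and the bound $\ln T\le C(\ln L+\gamma^+L)$ give $\mu\ln T\le C(\ln L)^2/(L\sqrt T)$. Hence

$$\ell\mu\,L^{20\gamma^+}\ln T+\ell\mu^2T\ln T\le C(\ln L)^4/L. \tag{16}$$

**Lemma 2.** *There is a centred compound Poisson process $Y_N$, with rate $Nq$ and jumps distributed as $\ln(1+\delta/G)$, such that w.h.p. the following hold on $[0,T_1]$.*

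*(a) $\ln\mathcal E=Y_N+o(1)$ uniformly, $\omega^{-1}\le\mathcal E\le\omega$, and all $\xi_h\le\omega$.*

*(b) $M[0,T_1]\le\omega\mu T$. Both $M[0,2\ell]$ and $\Pi:=\int M[t-2\ell,t)\,M(dt)$ are at most $L^{-9/10}$.*

*(c) On every interval of length $2\ell$, the mass of M is at most $\omega+1$ and $\int\psi^*=o(1)$.*

*Moreover, $Y_N(tT)$ converges to Y in the sense of (C).*

*Proof.* The expected time to the next hit is largest when starting from 0. So $1/q\le t+P_0(\tau>t)/q$, that is, $P_0(\tau\le t)\le qt$. A trader's first hit thus has a density between $q(1-qt)$ and q, and two hits have probability at most $(qT_1)^2$.

If its integral is extended to infinity, the first mark $\xi_h$ has the law of $\delta/G$ and is independent of its time. The extended marked hits therefore coincide with a Poisson process, except with probability $O(N(qT)^2)=N^{-1+o(1)}$.

Gaussian tail bounds and a union bound show that w.h.p., for all i,

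$$X_i(s,t)\le-(t-s)/2\quad\text{whenever } t-s\ge\ell \text{ and } s\text{ or }t\text{ lies in }[0,N]. \tag{17}$$

So extending the marks changes each of them by $O(N^{-50})$.

By Eq. (10), $TNq\,P(\delta/G>x)$ is at most $Cx^{-\alpha}$, and it tends to $x^{-\beta}$ if α → β. As $\alpha\le2-\eta$, this proves the convergence of $Y_N(tT)$ and of its cumulants. It also gives $\max\xi_h\le\omega$ w.h.p. and $Ee^{\pm Y_N(T_1)/2}\le C$. By Doob's inequality, $\sup|Y_N|\le\ln\omega-1$ w.h.p.

Write $M=M_1+M_2$, where $M_2$ has density $\psi^*-|b|$, and cut time into blocks $H_n$ of length ℓ. Eq. (14) gives $E\sum_nM_2(H_n)^2\le CL^{-17}$. The integrals of $\psi+b$ over the even blocks are martingale differences, and so are those over the odd blocks. Doob's inequality gives $\sup_t|\int_0^t(\psi+b)|\le L^{-5}$ w.h.p. Together with Eq. (10), this proves (a).

The bounds on $M[0,T_1]$ and $M[0,2\ell]$ follow from Markov's inequality and Eq. (16), with the marks capped at L. For capped Poisson marks, the part of Π coming from $M_1\times M_1$ has mean at most $C\ell\mu^2T$. By Eq. (16) it is at most $\frac12L^{-9/10}$ w.h.p.

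Since $E\sum_h\min(\xi_h,\omega)^2\le C\omega$, we also have $\sum_nM_1(H_n)^2\le L$ w.h.p. By the Cauchy-Schwarz inequality over blocks, the other parts of Π are $O(L^{-7})$ w.h.p. This proves (b).

For an interval H of length $2\ell$, we have $M(H)^2\le\omega M(H)+2\Pi$ and $(\int_H\psi^*)^2\le2\Pi$. This proves (c). ∎

The wealth involved in a hit depends on earlier values of the index. The next lemma controls this dependence.

**Lemma 3.** *Let $D\ge0$ be adapted, let $\phi\ge0$ be a measurable process, and let $\mu'\ge1/N$. Suppose that for each s, $E[\phi(s)|\mathcal F_s]$ is at most $N^2$, and is at most μ′ except with probability $e^{-L^2}$. Then w.h.p.*

$$\int_0^tD\phi\le\omega\mu'\ln T\,\Big(L^{-2}+\int_0^tD\Big)$$

*for all $t\le T_1$ such that $D\le N$ on $[0,t]$ and $\int_0^tD\le T^4$.*

*Proof.* Put $U(t)=L^{-2}+\int_0^tD$. Then $\int_0^tD\phi\le U(t)\int_0^t(D/U)\phi$. Stop the last integral when either restriction fails, and condition its integrand on $\mathcal F_s$. Its mean is at most $\mu'\ln(1+L^2T^4)+T_1L^2N^3e^{-L^2}\le C\mu'\ln T$. Now apply Markov's inequality. ∎

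*2.4 The Index Compounds the Hits*

The index has brief spikes, so we follow the moving average

$$r(t)=\frac1{m_0}\int_0^\ell\bar k_0(a)V(t-a)\,da,\qquad\bar k_0(a)=\int_a^\ell k_0.$$

It satisfies $m_0r'=V-k_0*V$. Put

$$D=|V-r|,\qquad r_*=\frac1{m_0}\int_0^\ell\sum_ix_i(0)e^{X_i(0,t)}dt,\qquad\bar r(t)=\max\Big(r_*,\ \sup_{s\le t}r(s)\Big).$$

**Proposition 4.** *For arbitrary initial shares, w.h.p. $L^{-2}\le r_*\le L^2$ and*

$$\int_0^{T_1}D\le C\omega^2\ell\mu T\,r_*. \tag{18}$$

*Moreover, w.h.p. the following holds for all $t\le T_1$ outside a set of length $L^{-1/2}T$: the value $V(t)$ and all the values $r(s)$, $t-\ell\le s\le t$, equal $r_*\mathcal E(t)[1+O(L^{-1/3})]$.*

*Proof. Step 1: rough bounds.* We have $Er_*\le CL$. By Jensen's inequality, $\ln(m_0r_*)\ge\int_0^1\sum_ix_i(0)X_i(0,t)dt$, which is Gaussian with bounded mean and variance. This gives the bounds on $r_*$.

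The bound $k\le Je^{-\gamma a}$ gives $\bar k_0(1)\ge1/4$, so $\int_{t-1}^tV\le CL\,r(t)$. By Eq. (2), w.h.p. $\ln V$ varies by at most $L^{2/3}$ on each unit interval in $[0,N]$. Hence

$$\sup_{s\le t}V(s)\le N^{o(1)}\,\bar r(t),\qquad\int_0^tD\le CL\,(t+1)\,\bar r(t). \tag{19}$$

*Step 2: bookkeeping.* Consider a hit h of trader i. Let $\nu_h$ be the probability law with density proportional to $e^{X_i(s,t_h)}$ on those $s\in[t_h-\ell,t_h]$ which follow the trader's previous hit. By Eq. (17), this density is at most $2e^{X_i(s,t_h)}/A$.

Put $\rho_h=\int V\,d\nu_h$. The subsidies received since the previous hit are worth $\epsilon A\rho_h+O(N^{-50}\sup_{s\le t_h} V)$ at time $t_h$.

Now sum Eq. (8) over i, and sort the subsidies according to the first hit, if any, which follows them. Since $k=k_0-\Delta k_0$ on $[0,\ell]$, the derivative $r'(t)$ is the sum of the following contributions.

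- The initial wealth contributes a positive total $r_*$ during $[0,\ell]$.
- A hit contributes $\delta\rho_he^{X_i(t_h,t)}$ during $[t_h,t_h+\ell]$. Its total is $\rho_h\xi_h$.
- The subsidies of $[s,s+ds]$ contribute $m_0^{-1}V(s)[\chi(s,t-s)-\Delta k_0(t-s)]\,ds$ during $[s,s+\ell]$. Their total is $V\psi\,ds$, and their absolute total is at most $V\psi^*ds$.
- A remainder $e_0(t)$ collects $\chi_0$, all ages above ℓ, and the error in the value $\epsilon A\rho_h$. By Eqs. (15), (17) and (19), w.h.p. $\int_0^t|e_0|\le N^{-\eta/4}\bar r(t)$ for all $t\le T_1$.

Credit each total at the moment when its contribution starts. This defines

$$\hat r(t)=r_*+\sum_{0<t_h\le t}\rho_h\xi_h+\int_0^t(V\psi+e_0).$$

Let Q be the measure with an atom $r_*$ at 0, atoms $\rho_h\xi_h$ at the hits, and density $V\psi^*+|e_0|$. Every contribution is complete after a time ℓ, so

$$\int_0^t|r'|\le Q[0,t],\qquad|r(s)-\hat r(t-)|\le Q[t-2\ell,t)\quad(t-\ell\le s\le t). \tag{20}$$

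*Step 3: V is close to r.* Since $e^{\gamma a}k(a)$ decreases, $\bar k_0\le C_2\ell\,k_0$ for some constant $C_2$. Thus $k_1=k_0-\bar k_0/(C_2\ell)$ is nonnegative, with mass $1-m_0/(C_2\ell)$. Substitution gives

$$V-r=k_1*(V-r)+\Big[k_1*r-r\int k_1\Big]+m_0r'.$$

The first moment of $k_1$ is at most $m_0$. So the bracket has $L^1[0,t]$ norm at most $m_0\int_0^t|r'|$. Taking $L^1$ norms gives

$$\int_0^tD\le2C_2\,\ell\,Q[0,t]. \tag{21}$$

Let R be the measure with atoms $\xi_h\int D\,d\nu_h$ and density $D\psi^*+|e_0|$. On $(0,t]$ we have

$$Q\le\bar r(t)\,M+R. \tag{22}$$

To bound R, let $\tau_i$ be trader i's first hit after s, let $\xi^{(i)}$ be its mark, and put

$$\phi(s)=\psi^*(s)+\frac2A\sum_ie^{X_i(s,\tau_i)}\min(\xi^{(i)},L)\,1\{\tau_i\le s+\ell\}.$$

Then $R[0,t]\le\int_0^t(D\phi+|e_0|)$. Chernoff's bound gives $\sum_ig(z_i(s))\le2NqA$, except with probability $e^{-cN^\eta}$. By the strong Markov property at $\tau_i$, Lemma 3 applies with $\mu'=\mu$.

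For now consider only times at which $\bar r=\bar r(t)\le L^3$. By Eq. (19) the restrictions in Lemma 3 then hold, and

$$R[0,t]\le\omega\mu\ln T\,\Big(\bar r+\int_0^tD\Big)+N^{-\eta/4}\,\bar r.$$

Insert this into Eqs. (21) and (22). The coefficient $C\ell\omega\mu\ln T$ of $\int D$ tends to 0 by Eq. (16), so that term can be absorbed. Lemma 2(b) and Eq. (16) then give

$$Q[0,t]\le C\omega\mu T\,\bar r,\qquad\int_0^tD\le C\omega\ell\mu T\,\bar r,\qquad R[0,t]\le L^{-9/10}\,\bar r. \tag{23}$$

*Step 4: solving for $\hat r$.* Define a signed measure e by $d\hat r=\hat r(t-)\,d\Lambda+de$. By Eq. (20), $|de|\le dR+Q[t-2\ell,t)\,dM$. Eq. (22) and Lemma 2 then give

$$\int_0^t|de|\le r_*M[0,2\ell]+\bar r\,\Pi+(\omega+2)R[0,t]\le C\omega L^{-9/10}\,\bar r.$$

Variation of constants yields

$$\frac{\hat r(t)}{\mathcal E(t)}=r_*+\int_0^t\frac{de}{\mathcal E}=r_*+O\big(\omega^2L^{-9/10}\,\bar r\big). \tag{24}$$

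The contributions of the initial wealth and of the hits are positive. Therefore

$$r(t)\le\hat r(t)+\int_{t-\ell}^tV\psi^*\le\omega r_*+o(1)\,\bar r.$$

It follows that $\bar r\le2\omega r_*<L^3$. By continuity, the restriction $\bar r\le L^3$ holds up to $T_1$. Eq. (23) now proves Eq. (18).

The integral $\int_0^{T_1}Q[t-2\ell,t)\,dt\le2\ell\,Q[0,T_1]$ obeys the same bound as Eq. (18). After division of their integrands by $r_*\mathcal E$, both integrals are at most $L^{-9/10}T$. Markov's inequality in t, with Eqs. (20) and (24), completes the proof. ∎

*2.5 The Exponent and the Lévy Returns Follow*

To take expectations we need a bound which also holds on the exceptional event. By Proposition 4, w.h.p. $|\ln V|\le3\ln L$ outside a set of times of length $L^{-1/2}T$.

Let $t_*$ be the first time at which $|\ln V|=7\ln L$. Apply the proposition from time 0 with horizon $T_1+T$, and again from time $t_*$ with horizon T. If $t_*\le T_1$ and both applications succeed, they have a good time in common. This forces $|\ln V(t_*)|\le6\ln L$, a contradiction.

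Hence $t_*>T_1$ w.h.p., whatever the initial shares. Iterating with the strong Markov property gives

$$P\Big(\sup_{t\le T_1}|\ln V(t)|\ge7n\ln L\Big)\le(C\omega^{-1/2})^n,\qquad n\ge1. \tag{25}$$

Now let the shares be stationary, and choose u uniformly in $[T,2T]$, independently of everything else. For finitely many fixed t, the variables $\ln V(u+tT)-\ln V(u)$ have the same joint law as $I(tT)-\gamma tT$. By Proposition 4 and Lemma 2, w.h.p. they equal

$$Y_N(u+tT)-Y_N(u)+o(1).$$

By Eq. (25) and the Cauchy-Schwarz inequality, the exceptional event contributes $O(\omega^{-1/4}(\ln L)^p)=o(1)$ to a moment of order p. This proves (C).

In particular, $(\alpha_N-\alpha)T=E[I(T)-\gamma T]\to0$ along every subsequence on which α converges. This proves (A). ∎

*2.6 The Pareto Law Extends to the Richest Trader*

Fix the rank n. Put $Z=(N/n)^{1/\alpha}$ and $\mathcal I=[ZL^{-20},ZL]$, and take

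$$\phi(s)=\sum_i\int_0^\ell e^{X_i(s,s+a)}\,1\{y_i(s+a)\in\mathcal I\}\,da.$$

By stationarity,

$$E\phi(s)\le N\int_{\mathcal I}y\,\pi(y)\,dy\le CnZ\,L^{20\gamma^+}\ln L=:\mu'/2.$$

The conditional mean $E[\phi(s)|\mathcal F_s]$ is a sum of independent terms in $[0,C\ell]$, and $nZ\ge c\sqrt N$. By Chernoff's bound, Lemma 3 applies. With Eqs. (16) and (18) it gives, w.h.p.,

$$\int_0^{T_1}D\phi\le L^{-9/10}\,nZ\,T\,r_*.$$

At the random time u of Section 2.5, put $d_i=\int_{u-\ell}^uD(s)e^{X_i(s,u)}ds$. Fubini's theorem and Markov's inequality give, w.h.p.,

$$\sum_{i:\ y_i(u)\in\mathcal I}d_i\le L^{-4/5}\,nZ\,r_*\le L^{-3/4}\,nZ\,V(u).$$

By Eqs. (8), (17) and (25) and Proposition 4, w.h.p. every trader satisfies at time u

$$|x_i/\epsilon-y_i|\le CL^{-1/3}y_i+d_i/V(u)+N^{-40}.$$

There are three groups of traders.

- Among those with $y_i\in\mathcal I$, at most $nL^{-1/3}$ have $d_i/V(u)>ZL^{-1/3}$.
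- The expected number with $y_i>ZL$ is $O(n/L)$. So w.h.p. there are at most $nL^{-1/3}$ of them.
- Those with $y_i<ZL^{-20}$ have $x_i/\epsilon\le L^{14}y_i+N^{-40}$, because $|\ln V|\le7\ln L$.

Thus all but $n'=\lfloor2nL^{-1/3}\rfloor$ traders satisfy $|x_i/\epsilon-y_i|\le CL^{-1/3}(y_i+Z)$. Up to this error, $x_{(n)}/\epsilon$ lies between $y_{(n+n')}$ and $y_{(n-n')}$.

The $y_i(u)$ are independent with density π. For such a sample, $y_{(n)}/Z$ is bounded away from 0 and ∞ in probability, and $y_{(n\pm n')}/y_{(n)}\to1$ in probability. This proves (B). ∎

## 3 Corrections to the Mean-Field Exponent and to Lévy-Flight Behavior

*3.1 Cutting the Pareto Law at the Total Wealth Misplaces the Zipf Point*

Let $J=\kappa/\ln N$, with κ > 0 fixed. Define θ and $g_\theta$ by

$$\kappa\int_0^1e^{-\theta u}du=1,\qquad g_\theta=\int_0^1u\,e^{-\theta u}du.$$

Eq. (5) then reads $1/J=\int_0^{L'}e^{-\gamma a}da$, with $L'=L+2\ln L+\ln g_\theta-2C_E+o(1)$. Also $T\sim e^\theta g_\theta L^2$. Expanding around $\gamma=\theta/L$ and using (A), we obtain

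$$\alpha_N=1+\frac\theta{\ln N}+\frac{2\ln\ln N+\ln g_\theta-2C_E+o(1)}{e^\theta g_\theta\,\ln^2N}. \tag{26}$$

For κ < 1 the exponent is below 1. The same expansion around γ = 0 shows that, for bounded v,

$$\frac1J=\ln N+2\ln\ln N-\ln2-2C_E+v\quad\Longrightarrow\quad\alpha_N=1-\frac{2v+o(1)}{\ln^2N}. \tag{27}$$

The prescription of [1,4], applied to Eq. (1), is $J\int_0^{N/J}y\,\pi(y)\,dy=1$. It gives the correct θ, but it gives $\ln\ln N$ where Eqs. (26) and (27) have $2\ln\ln N$.

The proof shows why. A fortune comparable to the whole market lasts for a time of order 1, and passes on only a fraction of order J of itself. To shift the index permanently it must exceed the usual total wealth by a factor of order ln N. This larger scale is the effective cut-off.

For fixed $0<J<1$, the same Eq. (5) gives

$$\alpha_N=1+J-J\,\frac{\Gamma(1-J)}{\Gamma(1+J)}\Big(\frac{J^2}N\Big)^J\,[1+o(1)]. \tag{28}$$

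This proves for Eq. (1) the power of N predicted in [5], and supplies its coefficient.

Changes in α of size $o(1/\ln N)$ do not affect the rank-size law (B). The finer terms in Eqs. (26)-(28) appear in the growth rate $\alpha_N-1$ and in the mean squared volatility $2(1+J-\alpha_N)$.

*3.2 The Truncation Comes from Compounding*

By Eq. (6), the lasting relative jumps of the index follow an untruncated power law of index β. Taking logarithms turns its tail into an exponential one.

As $t\to0$, the variable $Y(t)$, suitably centred and divided by $t^{1/\beta}$, tends to a totally skewed stable law. As $t\to\infty$, $Y(t)/\sqrt t$ tends to a Gaussian law. The single time T governs this crossover. In individual updates it is of order $N^\alpha$ for fixed J, which is the truncation time estimated in [1]. In the Zipf window it is of order $N\ln^2N$.

In that window the Lévy density is $1/[4\sinh^2(x/2)]$. The n-th cumulant of the log-return over a time $t\ln^2N$ therefore converges to

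$$\frac{t\;n!\,\zeta(n)}{e^\theta g_\theta},\qquad n\ge2. \tag{29}$$

Up to a common factor, these are the cumulants found by Brunet, Derrida, Mueller and Munier [11] for noisy travelling fronts. Maillard [12] proved the corresponding Lévy limit for branching Brownian motion with selection, where the time scale is $\ln^3N$.

*3.3 Range of Validity*

The theorem concerns the diffusion Eq. (1). It does not cover general discrete multipliers, rates $J\ll1/\ln N$, or $J\ge1$. Part (C) concerns returns between fixed times. It does not describe the brief spikes of the index while an exceptional fortune is still present.

## 4 Acknowledgments

Several ideas are borrowed. The picture of a cut-off corrected by rare large excursions is from [11]. Making it rigorous with an auxiliary barrier follows the approach of [12]. The observation that old subsidies stop averaging after a time of order ln N appears in [8], by way of Derrida's random energy model.
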